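# The principle of local symmetry as a limit: convergence of continuous and stepwise crack growth laws

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the two-dimensional crack growth law of Hodgdon and Sethna converges to the principle of local symmetry as its microscopic length $\ell$ tends to zero. The law is coupled to plane elasticity in a finite body, with no linearization in the crack shape, and the path may turn through large angles. The same limit holds for stepwise algorithms based on hoop stress, energy release or strain energy density, with $\ell$ the step length. For a crack that starts in mode I the error is $O(\ell)$, and for the continuous law this order is optimal. If the initial ratio $q_0=K_{\rm II}/K_{\rm I}$ is nonzero but below a fixed threshold, the error is $O(\ell^{1-c|q_0|})$, and all the rules produce the same limiting kink.

## I. Introduction

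Most predictions of slow crack paths in isotropic solids rest on the principle of local symmetry [1], which requires $K_{\rm II}=0$ at the growing tip. Its consequences have been worked out for slightly curved cracks [2] and for short kinked or curved extensions [3–5]. It has been derived asymptotically from phase-field models [6], and the tips of connected Griffith minimizers were recently shown to be in pure mode I [7]. Negri [8] constructed paths that obey it when the stress intensity factors (SIFs) are replaced by nonlocal approximations.

Hodgdon and Sethna [9] justified the principle by symmetry, which makes the tip turn at a rate proportional to $K_{\rm II}$. They took the first-order formula of [2], froze its coefficients and dropped its memory of the earlier path. Small deviations then decay over a microscopic length. On the same grounds, Sethna [10] predicted that the usual stepwise algorithms all reduce to local symmetry as the step shrinks. First-order convergence of computed paths has been observed [11], but we know of no proof of either limit. The difficulty is that $K_{\rm II}$ depends nonlinearly on the whole path. Moreover, after a mixed-mode start the curvature is of order $1/\ell$, so expansions for short smooth extensions are not uniform.

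In this paper we prove both limits, with error bounds. The main tool is an estimate for the change in the SIFs when a curved, kinked or polygonal path is varied. It combines weight functions [12] with domain variations [13]; Leblond and Lebihain [14] give a related theory of first variations. What we need beyond these is a bound that involves no derivative of the change in angle and is uniform down to zero extension length.

## II. Simplifications

We consider a homogeneous, isotropic, linearly elastic body in plane strain or plane stress, occupying a bounded Lipschitz domain $\Omega$. It contains a precrack $\Gamma_0$, and $\Omega\setminus\Gamma_0$ is connected and is a finite union of Lipschitz domains. One tip grows quasistatically. It starts at the origin, near which $\Gamma_0$ lies along the negative $x_1$ axis.

Displacements are prescribed on a part of the outer boundary of positive length, and tractions on the rest. The crack faces are free of traction, and contact is ignored. The load is a fixed pattern times a positive factor that may vary in any way. The ratio $K_{\rm II}/K_{\rm I}$ does not depend on this factor, so we hold it fixed.

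We assume that $K_{\rm I}>0$ at the initial tip, and normalize this value and the shear modulus to 1. The unit of length is fixed in appendix A. Constants $C,c$ depend only on Poisson's ratio and on the number $a_0$ introduced below. Primed constants may also depend on the body, the load and the limiting path. No constant depends on $\ell$ unless we say so.

## III. Relevant variables

We describe a path by its tangent angle $\theta$ as a function of arc length, so that the tip is at $z(s)=\int_0^s e^{i\theta(\tau)}d\tau$. Let $K(s)=(K_{\rm I},K_{\rm II})$ be the exact SIFs of the crack $\Gamma_0\cup z([0,s])$. Put $q(s)=K_{\rm II}/K_{\rm I}$ and $q_0=q(0)$.

Fix $0<a_0<1$. We study two kinds of growth rule, both starting from $\theta(0)=0$. In the *continuous rule*, $\theta$ is Lipschitz and
$$\theta'(s)=-\frac{2a(s)}{\ell}\,q(s),\qquad a_0\le a(s)\le 1/a_0. \tag{C}$$
This is the law $\theta'=-(f/v)K_{\rm II}$ of [9], with $\ell/a=2v/(fK_{\rm I})$. The measurable coefficient $a$ may depend on the speed, on $K_{\rm III}$, or on anything else.

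In the *stepwise rule*, $\theta$ is constant on each interval $(n\ell,(n+1)\ell]$, and
$$\theta(n\ell+)-\theta(n\ell)=-2a_n\,q(n\ell),\qquad a_0\le a_n\le 2-a_0. \tag{D}$$
For positive Poisson's ratio and small $q$, the criteria of maximum hoop stress, maximum energy release and minimum strain energy density [15] each give the turn $-2q+O(q^3)$. All three are therefore instances of (D).

We call $s$ *active* if the rule is applied there. Every $s$ is active for (C), and the points $n\ell$ are active for (D).

Finally, a *regular locally symmetric path* on $[0,S]$ is a function $\theta_*$, locally Lipschitz on $(0,S]$, with three properties:

- The curve $z_*$ is simple, lies in $\Omega$, and meets $\Gamma_0$ only at the origin.
- $|\theta_*|+\tau|\theta_*'|\le\delta_0/10$ for $\tau$ near zero. Here $\delta_0$ is a small constant depending only on Poisson's ratio.
- $K_{\rm I}>0$ and $K_{\rm II}=0$ for $0<s\le S$.

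## IV. The limit of the growth laws

We recall one published result [3,4]. At the tip of a straight kink of angle $\theta$ and vanishing length, the SIFs tend to $F(\theta)K(0)$, where the matrix $F$ is independent of the body and the load. We use this only to identify the limiting kink angle.

**Theorem.** *There are $q_*,c_*>0$, depending only on Poisson's ratio and $a_0$, such that the following holds whenever $|q_0|\le q_*$. Put*
$$\gamma=1-c_*|q_0|\ge\tfrac12,\qquad \psi(s)=\left(|q_0|+\sqrt{s+\ell}\right)\left(\frac{\ell}{s+\ell}\right)^{\gamma}.$$

*(i) A regular locally symmetric path $\theta_*$ exists for some $S>0$, and it is unique on every $[0,S]$ on which it exists. Its initial angle is the small root of $F_{21}(\theta)+q_0F_{22}(\theta)=0$.*

*(ii) On every such interval, for small $\ell$, any path $\theta_\ell$ generated by (C) or (D) satisfies*
$$|\theta_\ell(s)-\theta_*(s)|\le C'\psi(s),\qquad |z_\ell(s)-z_*(s)|\le C'\ell^{\gamma}. \tag{1}$$
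*At active points, its $K_{\rm I}$ differs from that of $\theta_*$ by at most $C'\psi(s)$, and*
$$|q(s)|\le C'\left(|q_0|+\sqrt{s+\ell}\right)\frac{\ell}{s+\ell}. \tag{2}$$
*If $a$ is a Lipschitz function of $s$ and $K$, then (C) has exactly one solution on $[0,S]$.*

*(iii) If $\theta_*$ is not constant, the solutions of (C) satisfy $\int_0^S|\theta_\ell-\theta_*|\,ds\ge c'\ell$ for small $\ell$.*

Part (i) serves to identify the limit, and parts (ii) and (iii) are the main result. The length $S$ need not be small.

## V. Response of the SIFs to a change of path

To compare cracks of different lengths, we allow parameterizations $z'=e^{\mu+i\theta}$ on $[0,s]$, with $0\le\mu\le2$ and $\mu=0$ on $[s/2,s]$. We need two classes of cracks.

A crack is *short*, with parameter $\delta$, if
$$\delta+\sqrt s\le\delta_0,\qquad |\theta|\le\delta,\qquad |\theta(s-r)-\theta(s)|\le\delta\,(r/s)^{3/4}\quad(0<r<s).$$
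For such cracks we put $\omega(r)=(\delta+\sqrt s)\sqrt{r/s}$.

For the second class, fix a reference path $\theta_*$ with the first two properties of a regular path. Fix $s_1>0$ such that $|\theta_*|\le\delta_0/10$ on $(0,s_1]$. A crack is *long*, with parameter $M$, if $s_1\le s\le S$ and
$$|\theta|\le\delta_0\ \text{on }(0,s_1],\qquad |\theta-\theta_*|\le\eta_0\ \text{on }[s_1,s],$$
$$\int_0^s(|\theta-\theta_*|+\mu)\,d\tau\le\eta_0,\qquad |\theta(s-r)-\theta(s)|\le Mr^{3/4}.$$
Here $\eta_0$ is small, depending on the reference path. Long cracks then have a uniform chord-arc constant and stay away from the outer boundary. They are also graphs of small slope on a fixed scale around each of their points. For them we put $\omega(r)=\sqrt r$, and all constants are primed and may depend on $M$.

Both classes are convex in $(\mu,\theta)$. Both admit polygons, because regularity is required only relative to the tip.

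**Proposition.** *Let $(\mu,\theta)+t(\Delta\mu,\Delta\theta)$, $0\le t\le1$, be a family of short cracks or of long cracks. Then $K$ is differentiable in $t$, and*
$$\dot K_{\rm I}=m_0K_{\rm II}\,\Delta\theta(s)+R_1,\qquad \dot K_{\rm II}=\tfrac12K_{\rm I}\,\Delta\theta(s)+R_2, \tag{3}$$
$$|R_i|\le C\int_0^s\frac{\omega(s-\tau)}{s-\tau}\,\bigl(|\Delta\mu|+|\Delta\theta|\bigr)(\tau)\,d\tau, \tag{4}$$
*where $m_0$ is a constant. Also, $|K-K(0)|\le C(\delta+\sqrt s)$ for short cracks, and $|K|\le C'$ for long ones.*

The proof occupies the appendices. The first-order formula of [2] gives $m_0=-3/2$, but we will not need this value.

Suppose that along the family $K_{\rm I}$ is bounded below and $q$ is bounded, as is automatic for short cracks. The mean value theorem then gives the *comparison formula* for the two end cracks:
$$\tilde q-q=m\,\Delta\theta(s)+E. \tag{5}$$
Here $m=\frac12+O(q^2)$ is evaluated on some crack of the family, and $E$ obeys the bound (4).

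We can also compare two stages $s$ and $s+h$ of one path, for $0<h\le s$. Parameterize the longer crack as $z(\tau+h\zeta(\tau))$, where $\zeta$ rises linearly from 0 at $s/4$ to 1 at $s/2$ and is constant elsewhere. Then $0\le\Delta\mu\le\log(1+4h/s)$, and (5) becomes the *step formula*
$$q(s+h)-q(s)=m\,[\theta(s+h)-\theta(s)]+E, \tag{6}$$
$$|E|\le C\int_{s/4}^s\frac{\omega(s-\tau)}{s-\tau}\left(\frac hs+|\theta(\tau+h\zeta)-\theta(\tau)|\right)d\tau .$$

In particular, $K$ is continuous along any simple path with Lipschitz $\theta$ and $\theta(0)=0$, since that path can serve as its own reference.

## VI. Derivation of the limit

### Bounds near the initial tip

Put $\varepsilon(s)=A(|q_0|+\sqrt{s+\ell})$. We claim that, for suitable $A,N,q_*,s_0$ and all $\ell\le s_0$,
$$|\theta(s)|\le\varepsilon(s),\qquad |q(s)|\le N\varepsilon(s)\frac{\ell}{s+\ell} \tag{7}$$
at all active points $s\le s_0$.

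The bounds hold strictly at $s=0$. We assume them up to a given point and recover them with the right sides halved, at that point for (C) and at the next active point for (D). Continuity or induction then proves the claim. In this argument $C$ is independent of $A$ and $N$. We choose $q_*$ and $s_0$ last, so $N\varepsilon$ is as small as we wish.

By (7), the derivative of $\theta$, or its jump divided by $\ell$, is at most $CN\varepsilon(\tau)/(\tau+\ell)$. At an active point, therefore,
$$|\theta(s-r)-\theta(s)|\le C\varepsilon\min(1,Nr/s)\le CN^{3/4}\varepsilon\,(r/s)^{3/4}.$$
So the crack is short, with $\delta=CN^{3/4}\varepsilon(s)$.

Use (5) to compare it with the straight extension of the same length. The quantity $e=q-\theta/2$ then satisfies
$$|e(s)|\le C(|q_0|+\sqrt s)+C\delta\varepsilon .$$
In terms of $e$, the two rules read
$$\theta'=-\frac a\ell(\theta+2e),\qquad \theta(n\ell+)=(1-a_n)\theta(n\ell)-2a_ne(n\ell).$$
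Either one gives $|\theta|\le C\sup|e|$, which is at most $\varepsilon/2$ if $A$ is large. It also follows that $|q|\le C\varepsilon$. For large $N$, this settles the second bound when $s\le\ell$.

For $s\ge\ell$, use (6), with $h\to0$ for (C) and $h=\ell$ for (D). The angle difference under the integral is at most $CN\varepsilon h/s$, so $|E|\le CN^{3/4}\varepsilon h/s$. We obtain
$$q'=-\frac{2am}{\ell}q+g\qquad\text{or}\qquad q(s+\ell)=(1-2ma_n)q(s)+\ell g, \tag{8}$$
with $|g|\le CN^{3/4}\varepsilon(s)/s$. Since $m$ is close to $\frac12$, both equations damp $q$ at a rate of at least $c/\ell$. Integrating or summing from $s=\ell$ gives
$$|q(s)|\le CN^{3/4}\varepsilon(s)\frac{\ell}{s+\ell}.$$
For large $N$ we have $CN^{3/4}\le N/2$, which proves (7). From now on $A$ and $N$ are absorbed into $C$.

### Existence for fixed $\ell$

In this paragraph constants may depend on $\ell$. By (3) and (4), $K$ is Lipschitz in $\theta$ in the supremum norm, among nearby paths with a fixed bound on $|\theta'|$. Suppose that $a$ is a Lipschitz function of $s$ and $K$. Picard iteration of the integrated form of (C) is then a contraction on a short interval beyond the part of the path already constructed. This gives a unique solution, which can be continued as long as (7), or the bounds (11) below, hold.

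### The limiting path

Take solutions of (C) with $a=1$. By (7), a sequence with $\ell\to0$ converges boundedly and locally uniformly on $(0,s_0]$. Its limit $\theta_*$ satisfies
$$|\theta_*|+\tau|\theta_*'|\le C(|q_0|+\sqrt\tau). \tag{9}$$
By (5), the values of $q$ converge as well, so $K_{\rm II}=0$ along $\theta_*$. Thus $\theta_*$ is a regular locally symmetric path.

Any two such paths are short near the origin. By (5), their difference $D$ obeys $|D(s)|\le C\delta_0\sup_{\tau\le s}|D(\tau)|$. We take $\delta_0$ so small that this factor is at most $\frac12$. Then the paths coincide near the origin.

For straight kinks, let $Q(\theta)$ be the limit of $q$ as $s\to0$. Then $Q(0)=q_0$. By (5), the difference quotients of $Q$ on $|\theta|\le\delta_0/2$ equal $\frac12+O(\delta_0)$. So $Q$ has exactly one root $\theta_k$ there, and it solves $F_{21}+q_0F_{22}=0$. Comparing $\theta_*$ with the straight kink of this angle gives
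$$|\theta_*(s)-\theta_k|\le o(1)+\tfrac12\sup_{\tau\le s}|\theta_*(\tau)-\theta_k|\qquad(s\to0).$$
Taking the upper limit shows that $\theta_*(0+)=\theta_k$.

### The error near the initial tip

Let $D=\theta_\ell-\theta_*$, and let $X$ be the supremum of $|D|/\psi$ on $(0,s_0]$. For $s\le\ell$, (7) and (9) give $|D|\le C\psi$. At an active point $s\ge\ell$, both cracks are short with $\delta=C(|q_0|+\sqrt s)$. Hence (5) and (7) give
$$|D(s)|\le C\psi(s)+C(|q_0|+\sqrt s)\int_0^s\frac{|D(\tau)|\,d\tau}{\sqrt{s(s-\tau)}}. \tag{10}$$
Two beta integrals show that
$$\int_0^s\frac{\psi(\tau)\,d\tau}{\sqrt{s(s-\tau)}}\le C\left(\frac\ell s\right)^\gamma\left(\frac{|q_0|}{1-\gamma}+\sqrt s\right).$$
The fraction $|q_0|/(1-\gamma)$ equals $1/c_*$, and this term is absent when $q_0=0$. Choose $c_*$ large, and then reduce $q_*$ and $s_0$. The last term of (10) is then at most $X\psi(s)/4$.

Between active points, $D$ changes by at most $C\psi$, and $\psi$ changes by a factor of at most 2. Therefore $X\le C+X/2$, and so
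$$|D|\le C\psi\ \text{ on }(0,s_0],\qquad \int_0^{s_0}|D|\,d\tau\le C\ell^\gamma .$$

### The rest of the path

Now let $\theta_*$ be any regular locally symmetric path on $[0,S]$. Reduce $s_0$ so that it agrees on $(0,s_0]$ with the path just constructed, and put $s_1=s_0/2$. We use the same continuity or induction argument to prove that
$$|q(s)|\le L\ell e^{\Lambda s},\qquad |D(s)|\le\eta \tag{11}$$
at active points of $[s_1/4,S]$. We choose $\Lambda$ and $L$ first, then $\eta$, and finally $\ell$. Up to $s_0$, (11) follows from the bounds already proved.

Put $H=Le^{\Lambda S}\ge1$, and require $\eta\le H^{-3}$. While (11) holds, for active $s\ge s_1$ and $r\le 3s/4$ we have
$$|D(s-r)-D(s)|\le C'\min(\eta,Hr)\le C'r^{3/4}.$$
For small $\eta$ and $\ell$ the crack is therefore long, with $M$ independent of $L$ and $\Lambda$. The same is true after one more step of (D). By (3), on all the families used in (5) and (6), $K$ stays close to its value on $\theta_*$. Hence $K_{\rm I}\ge c'$, and $m$ is close to $\frac12$.

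Taking $\Lambda\ell\le1$, the step formula again gives (8), now with
$$|g(s)|\le C'\left(1+\int_{s/4}^s\frac{Le^{\Lambda\tau}}{\sqrt{s-\tau}}\,d\tau\right)\le C'\left(1+Le^{\Lambda s}\Lambda^{-1/2}\right).$$
Thus $|q(s)|\le C'\ell(1+Le^{\Lambda s}\Lambda^{-1/2})$. For large $\Lambda$ and $L$ this improves the first bound in (11) by a factor of 2.

With these two constants fixed, (5) and the estimates on $(0,s_0]$ give
$$|D(s)|\le C'\ell^\gamma+C'\int_{s_1}^s\frac{|D(\tau)|}{\sqrt{s-\tau}}\,d\tau .$$
This holds between active points too, since $D$ changes there by $O(\ell)$. Gronwall's inequality for this kernel gives $|D|\le C'\ell^\gamma$, which is less than $\eta/2$ for small $\ell$. This closes the argument.

We have proved the angle bound in (1), and also (2). Integration gives the bound on $z_\ell-z_*$, and (3) gives the bound on $K_{\rm I}$. Any two regular locally symmetric paths are limits of the same solutions $\theta_\ell$, so they coincide. This completes parts (i) and (ii).

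### The lower bound

Choose $0<s_a<s_b\le S$ with $\theta_*(s_a)\ne\theta_*(s_b)$. By (C) and (1),
$$\int_{s_a}^{s_b}|q|\,ds\ge\tfrac12a_0\ell\,|\theta_\ell(s_b)-\theta_\ell(s_a)|\ge c'\ell .$$
On the other hand, integrating (5) over $[s_a,s_b]$ bounds the left side by $C'\int_0^S|D|\,ds$. This proves part (iii). ∎

## VII. Conclusions

We have shown that, within the range of the theorem, the functions left undetermined by symmetry in [9] have no influence on the macroscopic path. Neither does the choice of kinking criterion in a stepwise algorithm, as predicted in [10]. This includes the initial kink. The hoop stress criterion takes its first step at an angle that differs from the locally symmetric one [4], but later steps correct it, and the limiting path leaves at the locally symmetric angle. On a curved path the continuous law leaves an error of at least order $\ell$, even after the initial transient has decayed.

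The result has three limitations:

- The threshold $q_*$ is independent of the body and the load, but we have not computed it. Large initial kinks are not covered.
- We do not know whether the loss $c_*|q_0|$ in the exponent is real.
- In three dimensions the theorem covers only straight fronts that are invariant along their length. Such fronts can be unstable in mode I+III [16], so a general three-dimensional statement would need a further hypothesis.

## Appendix A: The elastic field near the tip

Write $\sigma(u)=\mathcal A_0\nabla u$ for the stress and $\mathcal B(u,\varphi)=\int\sigma(u):\nabla\varphi$ for the energy form. Test fields are $H^1$ fields on the cracked body that vanish where displacements are prescribed.

Let $U_1,U_2$ be the unit mode I and mode II fields of the plane slit along the negative $x_1$ axis. We write $(K_1,K_2)=(K_{\rm I},K_{\rm II})$ and sum over repeated indices. Let $\|\cdot\|_\rho$ be the $L^2$ norm on the slit disc of radius $\rho$ about the tip. Besides Korn's inequality, we use three standard facts.

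*The Williams expansion* [17]. A finite-energy equilibrium field $v$ in a slit disc of radius $R$, with free faces, has coefficients $k$ such that
$$\sqrt R\,|k|+\frac R\rho\,\|\nabla v-k_j\nabla U_j\|_\rho\le C\|\nabla v\|_R\qquad(0<\rho\le R). \tag{A1}$$

*Reciprocity* [12]. For a cutoff $\chi$ equal to 1 near the tip, put
$$\beta_\chi(v,W)=\int\bigl[\sigma(v):(W\otimes\nabla\chi)-\sigma(W):(v\otimes\nabla\chi)\bigr].$$
Suitable multiples $W_i$ of $\partial_1U_i$ satisfy $\beta_\chi(U_j,W_i)=\delta_{ij}$. They are homogeneous of degree $-\frac12$, have free faces, and exert no net force. In (A1), $k_i=\beta_\chi(v,W_i)$.

*Local $L^6$ estimates*, by Meyers' perturbation argument [18]. Let $\operatorname{div}(\mathcal A\nabla v+G)=0$ in a disc, or in a half disc with the natural condition on its flat side. If $\mathcal A$ is uniformly close enough to $\mathcal A_0$, the $L^6$ mean of $\nabla v$ on the set of half the radius is at most $C$ times the sum of its $L^2$ mean and $\sup|G|$.

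For a curved crack we use *tip coordinates*. We move the origin to the tip $P$, rotate the axes and the displacement components by $\theta(s)$, and flatten the crack by a shear in $x_2$. The stiffness becomes a tensor $\mathcal A$ with
$$|\mathcal A-\mathcal A_0|\le C\delta\min(1,|x|/s)^{3/4}\ \ \text{(short)},\qquad |\mathcal A-\mathcal A_0|\le C'|x|^{3/4}\ \ \text{(long)}. \tag{A2}$$

**Lemma.** *Let $v\in H^1$ solve $\operatorname{div}(\mathcal A\nabla v+G)=0$ weakly in the unit slit disc, with the natural condition on the faces. Suppose that $|\mathcal A-\mathcal A_0|\le\eta_1|x|^{3/4}$ with $\eta_1$ small, and that $\|G\|_\rho\le b\rho^{5/4}$. Then there are coefficients $k$ with*
$$|k|+\sup_{\rho\le1}\rho^{-1}\|\nabla v-k_j\nabla U_j\|_\rho\le C(\|\nabla v\|_1+b). \tag{A3}$$

*Proof.* First let $\mathcal A=\mathcal A_0$. Split $G$ into pieces supported in the annuli $2^{-n-1}<|x|<2^{-n}$. Let $v_n$ be the response to the $n$th piece that vanishes on the unit circle. Then $\|\nabla v_n\|_1\le Cb2^{-5n/4}$.

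Apply (A1) inside the $n$th annulus. The coefficients of $v_n$ are $O(b2^{-3n/4})$, and its remainder is $O(b\rho2^{-n/4})$ for $\rho\le2^{-n-1}$. For larger $\rho$, the triangle inequality gives the same remainder bound. These estimates can be summed over $n$, and (A1) applies to $v-\sum v_n$.

For general $\mathcal A$, treat $(\mathcal A-\mathcal A_0)\nabla v$ as part of $G$. Its norm $\|\cdot\|_\rho$ is at most $C\eta_1\rho^{5/4}$ times the left side of (A3). The resulting Neumann series converges both in that norm and in $H^1$. ∎

The coefficients $k$ of the displacement $u$ are the SIFs. They do not change if the flattening is altered by a map with gradient $I+O(|x|^{3/4})$.

We now fix the unit of length. Let $u^0$ be the field of the precrack, and assume $|q_0|\le1$. We choose the unit so small that the disc $|x|<2$ lies in $\Omega$, that $\Gamma_0$ is straight there, and that
$$\|\nabla u^0\|_{L^2(|x|<\rho)}\le C\sqrt\rho\quad(\rho\le1),\qquad \|\nabla\varphi\|^2_{L^2(|x|<1)}\le C\mathcal B(\varphi,\varphi) \tag{A4}$$
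for every short crack and every test field $\varphi$.

The first bound follows from (A1). For the second, Korn's inequality on a fixed slit disc controls $\nabla\varphi$ up to a constant rotation, with a universal constant. Korn's inequality on the rest of the body controls that rotation. Its contribution on a smaller disc is proportional to the radius, so the dependence on the body disappears once the radius is small.

We next show that
$$\|\nabla u-K_j\nabla U_j\|_\rho\le C\omega(\rho)\sqrt\rho \tag{A5}$$
in tip coordinates. This is claimed for $\rho\le Cs$ on short cracks, and for $\rho$ below a fixed radius on long ones. For long cracks, Korn's inequality holds uniformly, so the energy is bounded. The Lemma, on a fixed small disc, then gives (A5) and $|K|\le C'$.

For a short crack, let $u^\flat$ be the field of the straight extension whose tip has the same abscissa. Put $\varphi=u^\flat-u^0$. Let $\chi_s$ be a cutoff at scale $s$ that equals 1 around the extension, and let $\bar\varphi$ be the mean of $\varphi$ on its support. Then $\varphi-\chi_s(\varphi-\bar\varphi)$ is a test field for the precrack, so
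$$\mathcal B(\varphi,\varphi)=-\mathcal B\bigl(u^0,\chi_s(\varphi-\bar\varphi)\bigr).$$
Poincaré's inequality and (A4) give $\|\nabla\varphi\|_{L^2(|x|<1)}\le C\sqrt s$. Reciprocity with a cutoff of unit size then gives $K^\flat=K(0)+O(\sqrt s)$.

The actual crack is the image of the straight one under a map $\Phi$ with $|\nabla\Phi-I|\le C\delta$, equal to the identity for $|x|\ge Cs$. Subtracting the two weak equations gives
$$\|\nabla(u\circ\Phi-u^\flat)\|_{L^2(|x|<1)}\le C\delta\sqrt s .$$
Apply (A1) to $u^\flat$, and pass to tip coordinates by a map with gradient $I+O(\delta)$. We find
$$\|\nabla u-K^\flat_j\nabla U_j\|_{Cs}\le C(\delta+\sqrt s)\sqrt s .$$
Finally, apply the Lemma at scale $Cs$ to $u-K_j^\flat U_j$, whose source is $(\mathcal A-\mathcal A_0)K^\flat_j\nabla U_j$. This yields (A5), together with $|K-K(0)|\le C(\delta+\sqrt s)$.

## Appendix B: Weight functions

Fix a cutoff $\chi$ in tip coordinates, at a scale independent of $s$. Define a test field $\hat w_i$ by requiring, for all test fields $\varphi$,
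$$\mathcal B(\hat w_i,\varphi)=-\beta_\chi(\varphi,W_i)-\int(\mathcal A-\mathcal A_0)\nabla\varphi:\nabla(\chi W_i). \tag{B1}$$
By (A2), $(\mathcal A-\mathcal A_0)\nabla(\chi W_i)$ is square integrable. Its norm is at most $C\delta/\sqrt s$ for short cracks and $C'$ for long ones. Hence $\hat w_i$ exists, and
$$\|\nabla\hat w_i\|_\rho\le C\omega(\rho)/\sqrt\rho \tag{B2}$$
in the range of (A5).

Put $w_i=\chi W_i+\hat w_i$. If $\varphi$ is constant near the tip, integration by parts gives $\int\mathcal A_0\nabla(\chi W_i):\nabla\varphi=\beta_\chi(\varphi,W_i)$. Therefore $\mathcal B(w_i,\varphi)=0$ for such $\varphi$. Thus $w_i$ is an equilibrium field away from the tip and exerts no net force.

Now suppose that a test field $v$ solves $\mathcal B(v,\varphi)+\mathcal G(\varphi)=0$. Assume that near the tip $\mathcal G(\varphi)=\int G:\nabla\varphi$, with $G$ as in the Lemma. Test with $(\chi-\chi_\rho)W_i$, where $\chi_\rho$ is a cutoff at scale $\rho$. Subtract the equation for $W_i$ tested with $(\chi-\chi_\rho)v$, and let $\rho\to0$. By (A3), the coefficients of $v$ are
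$$k_i=\beta_\chi(v,W_i)+\int(\mathcal A-\mathcal A_0)\nabla v:\nabla(\chi W_i)+\mathcal G(\chi W_i).$$
By (B1), the first two terms sum to $-\mathcal B(v,\hat w_i)=\mathcal G(\hat w_i)$. Hence
$$k_i=\mathcal G(w_i). \tag{B3}$$

Let $\langle\cdot\rangle_r$ denote the $L^6$ mean on an annulus $cr<|x|<Cr$ about the tip. Apply the local $L^6$ estimate to $u-K_jU_j$ and to $w_i-W_i$. With (A2), (A5) and (B2), it gives
$$\langle\nabla u-K_j\nabla U_j\rangle_r\le C\omega(r)r^{-1/2},\qquad \langle\nabla w_i-\nabla W_i\rangle_r\le C\omega(r)r^{-3/2}. \tag{B4}$$
On a long crack, it also bounds $\nabla u$ and $\nabla w_i$ in $L^6$ in a neighborhood of the new crack, outside a fixed disc about the tip.

## Appendix C: Proof of the Proposition

The bounds on $K$ were proved in appendix A. It suffices to prove (3) and (4) at $t=0$, since any crack of the family can be taken as the starting one.

### Extending a displacement of the crack

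For $0<\tau<s$, put $r=s-\tau$. Let $d_+(x)$ be the distance from $x$ to the arc $z([\tau,s])$. Let $d_-(x)$ be the distance from $x$ to the union of $\Gamma_0$, the arc $z([0,\tau])$, and the set $\{d_+\ge\min(r,r_1)\}$. Here $r_1=1$ for short cracks, and $r_1$ is a fixed small length for long ones.

Let $\xi_\tau$ be a smooth function of $d_+/d_-$, equal to 1 when this ratio is below $\frac12$ and to 0 when it is above 2. The chord-arc condition gives $d_++d_-\ge c|x-z(\tau)|$. Consequently
$$|\nabla\xi_\tau|\le\frac{C}{|x-z(\tau)|},$$
and on the support of $\nabla\xi_\tau$ we have $cr\le|x-P|\le Cr$, while the distance to the crack is comparable to $|x-z(\tau)|$.

For a bounded function $g$, define
$$V_g(x)=\int_0^sg(\tau)\,\xi_\tau(x)\,d\tau .$$
This field vanishes on $\Gamma_0$ and near $\partial\Omega$, and it equals $\int_0^\tau g$ at $z(\tau)$. The values of $\tau$ that contribute to $\nabla V_g(x)$ have total length at most $C$ times the distance from $x$ to the crack. Hence $V_g$ is Lipschitz. Moreover, if $g=O(r^{3/4})$ at the tip, then $\nabla V_g=O(|x-P|^{3/4})$.

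### The memory kernel

Under the change of variables $x\mapsto x+tV$, the derivative of the energy form is $\int\mathcal E(u,w;\nabla V)$, where
$$\mathcal E(u,w;Y)=(\sigma(u):\nabla w)\operatorname{tr}Y-\sigma(w):(\nabla u\,Y)-\sigma(u):(\nabla w\,Y).$$
Define vectors $p_i(\tau)$ by $p_i(\tau)\cdot b=\int\mathcal E(u,w_i;b\otimes\nabla\xi_\tau)$ for constant vectors $b$. We claim that
$$|p_i(\tau)|\le C\omega(r)/r. \tag{C1}$$

First consider the straight slit and the pair $U_j,W_i$. Let $V$ be compactly supported away from the tip, with equal values on the two faces. Integration by parts reduces $\int\mathcal E(U_j,W_i;\nabla V)$ to an integral of $V_2$ times the jump of $\sigma(U_j):\nabla W_i$ across the slit.

On a free face, $\sigma(U_j):\nabla W_i$ is a constant times $\sigma_{11}(U_j)\sigma_{11}(W_i)$. Each factor either vanishes (mode I) or has opposite values on the two faces (mode II). The jump is therefore zero.

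It follows that $\int\mathcal E(U_j,W_i;b\otimes\nabla\xi)$ is the same for every cutoff $\xi$ equal to 1 near the tip. But replacing $\xi(x)$ by $\xi(x/2)$ halves this integral, by homogeneity. So it vanishes.

Now write $p_i$ in tip coordinates and subtract this zero contribution. By (A2) and (B4), what multiplies $\nabla\xi_\tau$ has $L^3$ norm at most $C\omega(r)r^{-4/3}$ on the annulus. Since $\|\nabla\xi_\tau\|_{L^{3/2}}\le Cr^{1/3}$, Hölder's inequality proves (C1). For a long crack with $r$ bounded below, the last sentence of appendix B gives (C1) directly.

### Differentiating the SIFs

Let $z_t$ be the family of cracks, and write $\Delta=\Delta\theta(s)$. Let $J$ be the rotation by a right angle, and let $\chi_\rho$ be a radial cutoff about $P$ at a small scale $\rho$. Define a twist $T_t$ and a map $\Theta_t$ by
$$T_t(x)=P+e^{t\Delta\chi_\rho J}(x-P),\qquad y_t=T_t\circ z,\qquad \Theta_t=T_t+V_{z_t'-y_t'}.$$
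For small $t$, $\Theta_t$ is a bi-Lipschitz map that takes the crack $z$ to the crack $z_t$. Near the tip, $\nabla\Theta_t=e^{t\Delta J}+O(t|x-P|^{3/4})$.

Write the displacement as $u_t\circ\Theta_t=e^{t\Delta\chi_\rho J}v_t$, and transform test fields in the same way. By isotropy, the resulting stiffness is $\mathcal A_0+O(|x|^{3/4})$ in tip coordinates, and it is smooth in $t$ in this weighted norm. The Lemma therefore shows that the coefficients of $v_t$ are differentiable in $t$. These coefficients are $K(t)$.

Differentiate the weak equation at $t=0$. The twist contributes only terms containing $\nabla\chi_\rho$, because the others cancel by isotropy. Formula (B3) then gives
$$\dot K_i=\Delta\,\mathcal T_\rho(u,w_i)+\int_0^sp_i\cdot(\dot z'-\dot y')\,d\tau, \tag{C2}$$
where
$$\mathcal T_\rho(u,w)=\int\bigl[\sigma(w):(Zu\otimes\nabla\chi_\rho)+\sigma(u):(Zw\otimes\nabla\chi_\rho)\bigr],$$
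$$Zu=Ju-\nabla u\,J(x-P).$$
The exchange of integrals in (C2) is justified because $\dot z'-\dot y'=O(r^{3/4})$ at the tip.

Now let $\rho\to0$. The function $\dot y'$ is bounded and supported in $r\le C\rho$, so its contribution vanishes by (C1). Since $\dot z'=(\Delta\mu+i\Delta\theta)z'$, the remaining integral satisfies (4).

Neither $u$ nor $w_i$ exerts a net force, so additive constants do not affect $\mathcal T_\rho$. Poincaré's inequality and (B4) then give
$$\mathcal T_\rho(u,w_i)\to K_j\,\mathcal T(U_j,W_i),$$
where the form $\mathcal T$ on the straight slit is independent of scale.

### The local term

Reflection in the slit reverses $J$, so $\mathcal T(U_1,W_1)=\mathcal T(U_2,W_2)=0$. Put $m_0=\mathcal T(U_2,W_1)$. It remains to compute $\mathcal T(U_1,W_2)$.

In polar components, with polar angle $\alpha$, we have $Z=-\partial_\alpha$. The entire mode I stress tensor vanishes on the faces, so we may integrate by parts in $\alpha$ without boundary terms. This gives
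$$\mathcal T(U_1,W_2)=\beta_\chi(\partial_\alpha U_1,W_2).$$

Apart from the factor $(2\pi|x|)^{-1/2}$, the polar stresses $(\sigma_{\alpha\alpha},\sigma_{r\alpha})$ of the two modes are
$$\text{I}:\ \left(\cos^3\tfrac\alpha2,\ \sin\tfrac\alpha2\cos^2\tfrac\alpha2\right),\qquad \text{II}:\ \left(-3\sin\tfrac\alpha2\cos^2\tfrac\alpha2,\ \cos\tfrac\alpha2\,\bigl(1-3\sin^2\tfrac\alpha2\bigr)\right).$$
The $\alpha$ derivative of the first pair is half the second. For equilibrium fields of degree $\frac12$ these components determine the field, so $\partial_\alpha U_1=\frac12U_2$. Hence $\mathcal T(U_1,W_2)=\frac12$, which proves (3). ∎
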